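\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,microtype,cite}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\Real}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\title{Counting hypergraphs with a given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hypergraphs on $d$ vertices with a prescribed degree sequence can be counted by dynamic programming in time $2^{O(d^2)}$. We show that, for \emph{every} degree sequence, their number can be approximated deterministically up to a relative error of $2^{-d}$ in time $2^{O(d\log^5 d)}$. An almost uniform realization can be sampled in the same time. More generally, the number of $0/1$-solutions of any system of $d$ linear equations in $n$ variables, with integer coefficients of size $d^{O(1)}$, can be approximated up to a relative error $\eps$ in time $2^{O(d\log^5 d)}(n/\eps)^{O(1)}$. We also show that exact counting needs the quadratic exponent, already for degree sequences: an algorithm with running time $2^{d^{2-\Omega(1)}}$ would count the satisfying assignments of a Boolean circuit of size $s$ in time $2^{s^{1-\Omega(1)}}$.
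\end{abstract}

\section{Introduction}

A \emph{hypergraph} on the vertices $1,\dots,d$ is a family of distinct nonempty sets of vertices, its \emph{hyperedges}. Its \emph{degree sequence} records, for each vertex, how many hyperedges contain it. Bach, Eisenbrand and Pinchasi~\cite{BEP} studied how fast degree sequences can be recognized, and showed that linear programming does this in time $2^{O(d)}$ for all but an exponentially small fraction of the inputs. We consider the counting version of their problem, in the worst case.
\begin{quote}
Given $b\in\Z^d$, how many hypergraphs on $d$ vertices have degree sequence $b$?
\end{quote}

One can go through the possible hyperedges one at a time and store, for each vector in $\{0,\dots,2^{d-1}\}^d$, the number of ways to obtain it from the hyperedges seen so far. This takes time $2^{O(d^2)}$. We ask whether the square in the exponent is needed.

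\subsubsection*{Integer programming}

For a matrix $A\in\Z^{d\times n}$ with entries of absolute value at most $\Delta$, and for $b\in\Z^d$, let
\begin{equation}\label{eq:Z}
 Z=\bigl|\{x\in\{0,1\}^n : Ax=b\}\bigr| .
\end{equation}
The problem above is the case in which the columns of $A$ are all nonzero $0/1$-vectors. Eisenbrand and Weismantel~\cite{EW} decide whether $Z>0$, and optimize over the solutions, in time $(d\Delta)^{O(d^2)}n^{O(1)}$. The quadratic exponent motivated~\cite{BEP}, and Rohwedder and W\k{e}grzycki~\cite{RW} showed that lowering it is equivalent to progress on several other problems. Recently Chen, Mao and Zhang~\cite{CMZ} reduced the dependence on $\Delta$ to $\Delta^{2d+\eps}$ for optimization, for each fixed $d$ and $\eps>0$.

Algorithms for feasibility or optimization do not give an estimate of $Z$ by the usual reduction through hashing. That reduction adds about $\log Z$ constraints, and $\log Z$ can be as large as $n$.

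\subsection*{Contributions of this paper}

\textbf{Our main result} (Theorem~\ref{thm:main}) is a deterministic approximation scheme for~\eqref{eq:Z} whose exponent is almost linear in the number of constraints. For $\Delta\leq d^{O(1)}$ it achieves relative error $\eps$ in time
\[
 2^{O(d\log^5 d)}\,(n/\eps)^{O(1)} .
\]
Nothing is assumed about $b$. It may lie on the boundary of the zonotope $A[0,1]^n$, or among integer points of this zonotope for which there is no solution. A relative approximation settles feasibility along the way, but it also allows us to sample. In particular, for every degree sequence, an almost uniformly random realization can be produced in time $2^{O(d\log^5 d)}$ (Corollary~\ref{cor:sample}).

The algorithm rests on a structural statement (Theorem~\ref{thm:cover}). An almost linear number of adaptively chosen congruences splits the solutions into parts, each of which is well described by a single product measure.

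Our second result (Theorem~\ref{thm:exact}) shows that exact counting behaves differently. If the realizations of a degree sequence can be counted in time $2^{O(d^{2-\eps})}$ for some $\eps>0$, then the satisfying assignments of a circuit of size $s$ can be counted in time $2^{O(s^{1-\delta})}$ for some $\delta>0$.

Suppose that circuit satisfiability cannot be decided in time $2^{O(s^{1-\delta})}$ for any $\delta>0$. A circuit of size $s$ can be written as $O(s)$ equations with bounded coefficients in $0/1$-variables. Hence, for bounded $\Delta$ and running times polynomial in $n$, the two results determine the best dependence on $d$:
\begin{itemize}
\item[-] it is $2^{d^{1\pm o(1)}}$ for approximating $Z$;
\item[-] it is $2^{d^{2-o(1)}}$ for counting the realizations of a degree sequence exactly.
\end{itemize}

\subsection*{Related results}

Deza et al.~\cite{DLMO} proved that recognizing the degree sequences of $3$-uniform hypergraphs is $\mathrm{NP}$-complete. Liu~\cite{Liu} and Bach et al.~\cite{BEP} showed that degree sequences are not characterized by convexity and lattice conditions. Dyer et al.~\cite{DGKRS} sample uniform hypergraphs with given degrees under restrictions on the degrees.

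Dynamic programming computes $Z$ in time $(n\Delta)^{O(d)}$. Dyer's approximation scheme for knapsack problems with $d$ constraints~\cite{Dyer} also needs time $n^{O(d)}$. Counting the solutions of integer programs is the subject of a recent paper of Dadush et al.~\cite{DDHSW}. Barvinok and Hartigan~\cite{BH} estimate $Z$ through the product measure of maximum entropy and a local limit theorem, and Kuperberg, Lovett and Peled~\cite{KLP} use local limit theorems to count designs. Both methods need hypotheses on $A$ and $b$. We know of no earlier algorithm that approximates $Z$ on all inputs with an exponent $d^{2-\Omega(1)}$.

Knop et al.~\cite{KPW} derived a lower bound $2^{\Omega(d\log d)}$ for feasibility from the Exponential Time Hypothesis, whose refutation has since been announced~\cite{ETH}. We state our lower bound as a reduction and do not use that hypothesis.

Several ingredients of our proofs are borrowed. Fixing residues so that averages become integral is an idea of Dadush, Eisenbrand and Rothvoss~\cite{DER}. The pigeonhole argument of Lemma~\ref{lem:span} is standard, see for example~\cite{ES}. The order in which we renew congruences is the logarithmic method of Bentley and Saxe~\cite{BS}. Diakonikolas, Kane and Stewart~\cite{DKS} use Fourier inversion modulo a lattice adapted to the covariance matrix, as we do in Theorem~\ref{thm:additive}. The lower bound uses faces of the degree-sequence polytope as in~\cite{Liu,DLMO,BEP}, and Bene\v{s} networks as in~\cite{CDNW}.

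\section{The number of solutions can be approximated in almost single-exponential time}

Let $a_1,\dots,a_n$ be the columns of $A$, where $n\geq2$, and let $\Delta\geq1$ be an integer. A \emph{solution} is a vector counted in~\eqref{eq:Z}. For $\alpha\in\R$ we write $\fr{\alpha}$ for the representative of $\alpha$ modulo $1$ in $(-\frac12,\frac12]$. We put $\|\alpha\|=|\fr{\alpha}|$, $e(\alpha)=\exp(2\pi i\alpha)$ and $\alpha_+=\max(\alpha,0)$. For $p\in[0,1]^n$, the product measure on $\{0,1\}^n$ with mean $p$ is denoted by $\mu_p$.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$ and $K=d+\Delta+\lceil\ln(n/\eps)\rceil$. A number $\hat Z$ with $(1-\eps)Z\leq\hat Z\leq Z$ can be computed deterministically in time $2^{O(d\log^5K)}n^{O(1)}$. This is at most $2^{O(d\log^5(d+\Delta))}(n/\eps)^{O(1)}$.
\end{theorem}

The second bound follows from the first. Indeed, either $K\leq 4(d+\Delta)^2$, or else $d\log^5K=O(K)$ and $K=O(\ln(n/\eps))$.

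\begin{corollary}\label{cor:sample}
If $Z>0$, then within the same time bounds one can sample a solution from a distribution at total variation distance at most $\eps$ from the uniform one. For hypergraphs with a given degree sequence and $\eps=2^{-d}$, both counting and sampling take time $2^{O(d\log^5d)}$.
\end{corollary}

\begin{proof}
Fixing a variable leaves a system of the same kind. As in~\cite{JVV}, we fix the variables one after another, with probabilities proportional to the estimated numbers of extensions, computed with relative error $\eps/(4n)$. For the second statement take $n=2^d-1$ and $\Delta=1$.
\end{proof}

By adding a constant to $K$, we may assume that $K$ is larger than any absolute constant that we need. Throughout this section we use the parameters
\begin{gather*}
 L=\lceil 2\log_2K\rceil,\qquad \eta_l=K^{-25(l+1)}\quad(0\leq l\leq L),\qquad N=K^{25}/\eta_L,\\
 k=\lfloor d\log_2N\rfloor+1,\qquad M=k+1,\qquad r=k(L+1).
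\end{gather*}
Then $\log N=O(\log^2K)$ and $r=O(d\log^3K)$. It follows that
\begin{equation}\label{eq:sizes}
 d+k+1\leq K^2,\qquad (NM)^r=2^{O(d\log^5K)},\qquad \max(NM,\,Nn+1)^r\leq e^{K^4}.
\end{equation}

We derive Theorem~\ref{thm:main} from the next two theorems. The first one provides product measures under which the solutions are not too unlikely. The second one computes probabilities under a product measure with a very small additive error.

\begin{theorem}\label{thm:cover}
Given an integer $1\leq z\leq2^n$, one can compute in time $2^{O(d\log^5K)}n^{O(1)}$ at most $(NM)^r$ pairs $(C,p)$ with the following properties.
\begin{itemize}
\item[(1)] The sets $C\subseteq\{0,1\}^n$ are disjoint, and each is given by at most $r$ linear congruences modulo $NM$.
\item[(2)] Each $\mu_p(x)$ is proportional to $\exp(\lambda\cdot x/n^2)$ for a given $\lambda\in\Z^n$ with $\|\lambda\|_\infty\leq2n^3$.
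\item[(3)] If $z\leq Z\leq 2z$, then for all but at most $\eps Z/2$ solutions $x$ there is a pair with $x\in C$ and $\mu_p(x)\geq e^{-N^2}/z$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:additive}
Let $R\geq1$ be an integer, and let $p,\tau\in[0,1]^n$ be given with $O(R+\log n)$ bits of precision. Then $\sum_{x:\,Ax=b}\mu_p(x)\,e(\tau\cdot x)$ can be computed with additive error $e^{-R}$ in time $(2d\Delta R)^{O(d)}n^{O(1)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:cover} for each $z\in\{1,2,4,\dots,2^n\}$. Consider a pair $(C,p)$ and an integer $s$ with $|s|\leq2n^4$. On the vectors with $\lambda\cdot x=s$ the measure $\mu_p$ has a constant value $m_s$. So the number of solutions in $C$ with $\lambda\cdot x=s$ is
\begin{equation}\label{eq:slice}
 m_s^{-1}\,\mu_p\bigl(\{x\in C: Ax=b,\ \lambda\cdot x=s\}\bigr).
\end{equation}
The equation $\lambda\cdot x=s$ is equivalent to a congruence modulo $4n^4+1$. Write the indicator function of each congruence as an average of characters. The measure in~\eqref{eq:slice} becomes an average of at most $(4n^4+1)(NM)^r$ sums as in Theorem~\ref{thm:additive}, each multiplied by a root of unity. We evaluate them with $R=2N^2$.

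We add up~\eqref{eq:slice} over all pairs and all $s$ with $m_s\geq e^{-N^2}/z$. This comparison need not be exact, as we may also include values of $s$ with $m_s\geq e^{-N^2-1}/z$. The exact sum $Z_z$ is at most $Z$, and it is at least $(1-\eps/2)Z$ if $z\leq Z\leq2z$. Each of its at most $(4n^4+1)e^{K^4}$ terms is computed with error $O(ze^{-N^2})$. Hence the computed sum $Z_z'$ is within $\eps z/4$ of $Z_z$. We return the maximum of $0$ and the numbers $Z'_z-\eps z/4$. The running time follows from~\eqref{eq:sizes}.
\end{proof}

\subsection{Some preliminary tools}

Let $\Theta=(\frac1N\Z/\Z)^d$. We say that $\theta\in\Theta$ is \emph{spanned} by a list of elements of $\Theta$ if it is a combination of them with coefficients in $\{0,\pm1\}$. The empty list spans $0$.

\begin{lemma}\label{lem:span}
In any list $\vartheta_1,\dots,\vartheta_k$ of elements of $\Theta$, some $\vartheta_i$ is spanned by $\vartheta_{i+1},\dots,\vartheta_k$.
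\end{lemma}

\begin{proof}
Since $2^k>N^d$, two different sets of indices give the same sum. Take the least index $i$ in their symmetric difference.
\end{proof}

Let $h(\alpha)=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)$ and $H(p)=\sum_jh(p_j)$. The function $H$ is concave. If a nonempty set $G\subseteq\{0,1\}^n$ has barycenter $g$, then subadditivity of entropy gives
\begin{equation}\label{eq:subadd}
 H(g)\geq\ln|G| .
\end{equation}
For $p\in(0,1)^n$, the function $x\mapsto-\ln\mu_p(x)$ extends to an affine function on $[0,1]^n$. Its value at $q$ is $H(q)+D(q,p)$, where $D(q,p)\geq0$ is the relative entropy of $\mu_q$ with respect to $\mu_p$.

\begin{lemma}\label{lem:KL}
If $p\in[\delta,1-\delta]^n$ and $q\in[0,1]^n$, then
\[
 D(q,p)\leq16\Bigl(1+\ln\frac1\delta\Bigr)\Bigl(H\Bigl(\frac{p+q}2\Bigr)-\frac{H(p)+H(q)}2\Bigr).
\]
\end{lemma}

\begin{proof}
It suffices to treat one coordinate. Let $v(t)$ be the value of $\alpha(1-\alpha)$ at $\alpha=p+t(q-p)$. By Taylor's formula, $D(q,p)$ and the last bracket are equal to $(q-p)^2$ times
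\[
 \int_0^1\frac{1-t}{v(t)}\,dt\qquad\text{and}\qquad\int_0^1\frac{\min(t,1-t)}{2v(t)}\,dt,
\]
respectively. As $v$ is concave and nonnegative, we have $2\min(t,1-t)v(\frac12)\leq v(t)\leq2v(\frac12)$ and $v(t)\geq(1-t)v(0)\geq(1-t)\delta v(\frac12)$. So the first integrand is at most $\min(1/t,1/\delta)/v(\frac12)$, and the second integral is at least $1/(16v(\frac12))$.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $S$ be a sum of at most $n$ independent random vectors $Y_j\in[-1,1]^m$ of mean zero, where $m\leq K^2$. Then $\Pr[\|S\|_\infty\leq K^{12}]\geq e^{-K^4}$.
\end{lemma}

\begin{proof}
Let $\phi(\tau)=\E\exp(i\tau\cdot S)$, and let $\tau$ have independent centered Gaussian coordinates with standard deviation $K^{-10}$. Then
\[
 \E\exp\bigl(-\|S\|_2^2/(2K^{20})\bigr)=\E_\tau\Real\phi(\tau).
\]
Except with probability $2K^2e^{-K^6/2}$ we have $\|\tau\|_1\leq K^{-5}$. For such $\tau$, expanding each factor of $\phi$ gives $\phi(\tau)=\exp(-V/2+O(K^{-5}V))$, where $V=\sum_j\E(\tau\cdot Y_j)^2$. Thus $\Real\phi(\tau)\geq0$ if $V\leq K^4$, and $|\phi(\tau)|\leq e^{-K^4/3}$ otherwise. With probability at least $(3n)^{-m}\geq e^{-2K^3}$ we have $\|\tau\|_\infty\leq K^{-10}/n$, and then $\Real\phi(\tau)\geq\frac12$. So the right-hand side is at least $\frac14e^{-2K^3}$. The event $\|S\|_\infty>K^{12}$ contributes at most $e^{-K^4/2}$ to the left-hand side.
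\end{proof}

We also use that a rational mixed-integer linear program with $r$ integer variables, and any number of continuous ones, can be solved in $r^{O(r)}$ times polynomial time~\cite{Lenstra,Kannan,DPV}.

\subsection{A tree of congruences}

The plan for Theorem~\ref{thm:cover} is as follows. Consider the fractional solutions whose entropy is not much below $\ln Z$. If two of them are far apart, then their average has entropy far above $\ln Z$. This is impossible if the average can be rounded to solutions without losing much entropy. The obstacles to rounding are the elements $\theta\in\Theta$ for which $a_j\cdot\theta$ is almost integral on nearly all coordinates where the fractional solutions differ. We remove such an obstacle by setting the exceptional coordinates aside and fixing a residue on the others. Setting coordinates aside disturbs the residues that were fixed earlier. We therefore renew some of them at each step, following a binary counter.

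Fix $z$ and let $\gamma=\lfloor\ln z\rfloor-2K^4$. Let $\tilde h$ be a minimum of $n^{O(1)}$ rational affine functions with $h\leq\tilde h\leq h+1/n$ on $[0,1]$, and put $\tilde H(p)=\sum_j\tilde h(p_j)$. For $p,q\in[0,1]^n$ let
\[
 w_j(p,q)=p_j(1-q_j)+q_j(1-p_j).
\]
This is the probability that two independent bits with means $p_j$ and $q_j$ differ. So $w_j$ is affine in each argument, satisfies the triangle inequality, and is at least $|p_j-q_j|$. For a set $W$ of coordinates, $\alpha\geq0$ and $\theta\in\Theta$, define
\[
 \width_{W,\alpha}(\theta;p,q)=\sum_{j\in W}w_j(p,q)\,\bigl(\|a_j\cdot\theta\|-\alpha\bigr)_+ .
\]
Put $\beta=\eta_L/2$ and $T=K^{17}$. For an integer $s\geq1$, let $2^{l(s)}$ be the largest power of two dividing $s$, and let $I_s=\{s-2^{l(s)}+1,\dots,s\}$.

A node of depth $t$ in our tree carries elements $\theta_1,\dots,\theta_t\in\Theta$, sets $\{1,\dots,n\}=W_0\supseteq\dots\supseteq W_t$, and a list of \emph{conditions} of the form~\eqref{eq:condition} below. The root has depth $0$ and no conditions. With a node we associate the set
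\[
 Q=\{q\in[0,1]^n: Aq=b,\ \tilde H(q)\geq\gamma,\ q\text{ satisfies the conditions of the node}\}.
\]
If $Q$ is empty, the node is a leaf. Otherwise we choose a point $p^0\in Q$ and look for an element $\theta\in\Theta$ that is not spanned by $\theta_1,\dots,\theta_t$ and satisfies
\begin{equation}\label{eq:narrow}
 \max_{q\in Q}\ \width_{W_t,\beta}(\theta;p^0,q)\leq T .
\end{equation}
If there is none, the node is a leaf. If there is one, we put $s=t+1$, $\theta_s=\theta$ and
\[
 W_s=\{j\in W_{s-1}:\|a_j\cdot\theta_i\|\leq\eta_{l(s)}\text{ for all }i\in I_s\}.
\]
The node then gets one child for each choice of residues $\rho_i\in\frac1N\Z/M\Z$, $i\in I_s$. The child inherits all conditions of its parent and receives the new conditions
\begin{equation}\label{eq:condition}
 \sum_{j\in W_s}\fr{a_j\cdot\theta_i}\,x_j\in\rho_i+M\Z\qquad(i\in I_s).
\end{equation}

By Lemma~\ref{lem:span}, applied in reverse order, the depth of the tree is less than $k$. In particular $l(s)\leq L$ at every step. A node has at most $\sum_{s<k}2^{l(s)}\leq r$ conditions, so there are at most $(NM)^r$ leaves. Every $x\in\{0,1\}^n$ satisfies the conditions of exactly one leaf. Finding $p^0$ and testing~\eqref{eq:narrow} are mixed-integer linear programs with one integer variable for each condition. Since $|\Theta|=N^d$, the tree can be built in time $2^{O(d\log^5K)}n^{O(1)}$.

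For the next two lemmas we fix a leaf of depth $t$ and write $W=W_t$. We assume that $G$ is a nonempty set of solutions that satisfy the conditions of this leaf, and that the barycenter $g$ of $G$ lies in $Q$.

\begin{lemma}\label{lem:leaf}
There is a solution $x\in G$ such that, for all $q\in Q$,
\begin{itemize}
\item[(1)] $\sum_{j\notin W}|q_j-x_j|\leq8K^{21}/\eta_L$, and
\item[(2)] for each $i\leq t$, the number $\sum_{j\in W}\fr{a_j\cdot\theta_i}(q_j-x_j)$ is within $8K^{-4}$ of $M\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D_s=W_{s-1}\setminus W_s$ and
\[
 \loss(p,q)=\sum_{s=1}^t\eta_{l(s)}\sum_{j\in D_s}w_j(p,q).
\]
Let $p,q\in Q$. These points also lie in the sets associated with all ancestors of the leaf. By~\eqref{eq:narrow} and the triangle inequality, $\width_{W_{i-1},\beta}(\theta_i;p,q)\leq2T$ for all $i\leq t$. For each $j\in D_s$ there is an $i\in I_s$ with $\|a_j\cdot\theta_i\|-\beta\geq\eta_{l(s)}/2$, and $j\in W_{i-1}$. Hence each $s$ contributes at most $4kT$, and $\loss(p,q)\leq4k^2T\leq4K^{21}$.

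The average of $\loss(x,g)$ over $x\in G$ equals $\loss(g,g)$. Choose $x\in G$ with $\loss(x,g)\leq4K^{21}$. Then $\loss(x,q)\leq8K^{21}$ for all $q\in Q$. This implies~(1).

For~(2), let $s\leq t$ be the last step with $i\in I_s$. It exists because $i\in I_i$. The number $s+2^{l(s)}$ is divisible by $2^{l(s)+1}$, so its interval contains $I_s$, and therefore $s+2^{l(s)}>t$. It follows that $l(s')<l(s)$ for all $s'$ with $s<s'\leq t$. Both $q$ and $x$ satisfy~\eqref{eq:condition}, so the sum in~(2) lies in $M\Z$ when it is extended over $W_s$. The terms with $j\in W_s\setminus W$ contribute at most
\[
 \eta_{l(s)}\sum_{s'>s}\ \sum_{j\in D_{s'}}w_j(x,q)\leq K^{-25}\loss(x,q)\leq8K^{-4}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}

We now show that, at a leaf, a suitable average can be rounded in many ways.

\begin{lemma}\label{lem:round}
There are points $q^1,\dots,q^{k-1}\in Q$ such that the average
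$\bar q=(p^0+g+q^1+\dots+q^{k-1})/M$ satisfies $H(\bar q)\leq\ln Z+N$.
\end{lemma}

\begin{proof}
Call $\theta\in\Theta$ \emph{wide} if it is not spanned by $\theta_1,\dots,\theta_t$. Since we are at a leaf, \eqref{eq:narrow} fails for every wide $\theta$. Let $x$ be the solution from Lemma~\ref{lem:leaf}.

\medskip\noindent\emph{Step 1: choosing the points.}
Suppose that $q^1,\dots,q^{i-1}$ have been chosen, and that some wide $\vartheta_i$ has $\width_{W,\beta/k}(\vartheta_i;p^0,q^m)\leq T/k$ for all $m<i$. Then we choose $q^i\in Q$ with $\width_{W,\beta}(\vartheta_i;p^0,q^i)>T$. This process stops after fewer than $k$ rounds. Otherwise, by Lemma~\ref{lem:span}, some $\vartheta_i$ is spanned by $\vartheta_{i+1},\dots,\vartheta_k$, which gives the contradiction
\[
 \width_{W,\beta}(\vartheta_i;p^0,q^i)\leq\sum_{m=i+1}^k\width_{W,\beta/k}(\vartheta_m;p^0,q^i)\leq T .
\]
We let the remaining points $q^i$ be equal to $p^0$. Put $v_j=\bar q_j(1-\bar q_j)$. Expanding this product shows that $v_j\geq w_j(p^0,q^i)/M^2$ for every $i$. Therefore
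\begin{equation}\label{eq:wide}
 \sum_{j\in W}\frac{v_j}{k}\bigl(\|a_j\cdot\theta\|-\beta/k\bigr)_+\geq\frac{T}{k^2M^2}\geq K^9\qquad\text{for every wide }\theta .
\end{equation}

\medskip\noindent\emph{Step 2: reserving fair coins.}
Let $\tilde q_j$ be the point of $[1/n,1-1/n]$ nearest to $\bar q_j$, and let $\ell_j=\ln(\tilde q_j/(1-\tilde q_j))$. For $j\in W$ define
\[
 u_j=\bigl(a_j/\Delta,\ \fr{a_j\cdot\theta_1}/\eta_0,\dots,\fr{a_j\cdot\theta_t}/\eta_0,\ \ell_j/K\bigr).
\]
This vector has at most $K^2$ coordinates, and they all lie in $[-1,1]$.

We choose disjoint random sets $F_1,\dots,F_k\subseteq W$. Independently of the other coordinates, $j\in W$ is put into $F_i$ with probability $v_j/k$ for each $i$, and into none of the sets with probability $1-v_j$. Let $\pi_j=\frac12$ if $j$ lies in one of the sets, and let $\pi_j=(\bar q_j-v_j/2)/(1-v_j)$ otherwise. Then $\pi_j\in[0,1]$ and $\E\pi_j=\bar q_j$. Consider the events
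\begin{gather}
 \Bigl\|\sum_{j\in W}(\pi_j-\bar q_j)u_j\Bigr\|_\infty\leq K^{12},\label{eq:eventA}\\
 \sum_{j\in F_i}\bigl(\|a_j\cdot\theta\|-\beta/k\bigr)_+\geq K^9/2\qquad\text{for all }i\text{ and all wide }\theta.\label{eq:eventB}
\end{gather}
The first has probability at least $e^{-K^4}$ by Lemma~\ref{lem:ball}. By~\eqref{eq:wide} and Chernoff's bound, the second fails with probability at most $kN^de^{-K^9/8}$. So both hold with probability at least $\frac12e^{-K^4}$. In Steps 3 and 4 we fix such an outcome.

\medskip\noindent\emph{Step 3: forming blocks.}
For a set $J$ of coordinates let $a_J=\sum_{j\in J}a_j$. For every $i$ and every wide $\theta$, the set $F_i$ contains $K^8$ disjoint sets $J$ with
\begin{equation}\label{eq:block}
 |J|\leq k/\beta\qquad\text{and}\qquad\|a_J\cdot\theta\|\geq\tfrac14 .
\end{equation}
To see this, consider the numbers $\fr{a_j\cdot\theta}$, $j\in F_i$, of absolute value more than $\beta/k$. By~\eqref{eq:eventB}, those of one sign have total absolute value at least $K^9/4$. We group them greedily into sets whose total absolute value lies between $\frac14$ and $\frac34$.

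We build a family of disjoint \emph{blocks} in rounds. Suppose that, at the start of round $i$, some wide $\vartheta_i$ satisfies $\sum_J\|a_J\cdot\vartheta_i\|^2<K^2$, where the sum is over the current blocks. Then we add $K^8$ blocks inside $F_i$ that satisfy~\eqref{eq:block} for $\vartheta_i$. Let $\nu_i(\theta)=(\sum_J\|a_J\cdot\theta\|^2)^{1/2}$, with the sum over the blocks of round $i$. The function $\nu_i$ is even and subadditive. Moreover $\nu_i(\vartheta_i)\geq K^4/4>kK$, while $\nu_i(\vartheta_m)<K$ for $m>i$. By Lemma~\ref{lem:span} there are fewer than $k$ rounds. We end with at most $K^{10}$ blocks, whose union $U$ has at most $2K^{12}/\eta_L$ elements, such that
\begin{equation}\label{eq:energy}
 \sum_J\|a_J\cdot\theta\|^2\geq K^2\qquad\text{for every wide }\theta .
\end{equation}

\medskip\noindent\emph{Step 4: correcting a random vector on the blocks.}
Let $y\in\{0,1\}^W$ have independent coordinates with means $\pi_j$. By Lemma~\ref{lem:ball}, with probability at least $e^{-K^4}$ we have
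\begin{equation}\label{eq:eventC}
 \Bigl\|\sum_{j\in W\setminus U}(y_j-\pi_j)u_j\Bigr\|_\infty\leq K^{12}.
\end{equation}
We claim that every such $y$ agrees with some solution on $W\setminus U$.

Let $y'\in[0,1]^n$ be equal to $x$ outside $W$, to $y$ on $W\setminus U$, and to $\frac12$ on $U$. Since $\pi_j=\frac12$ on $U$, the bounds~\eqref{eq:eventA} and~\eqref{eq:eventC} give
\begin{equation}\label{eq:yprime}
 \Bigl\|\sum_{j\in W}(y'_j-\bar q_j)u_j\Bigr\|_\infty\leq2K^{12}.
\end{equation}
For each block $J$, a vertex of the polytope $\{c\in[0,1]^J:\sum_{j\in J}(c_j-\frac12)u_j=0\}$ has at most $K^2$ fractional coordinates. Rounding it gives $c^J\in\{0,1\}^J$ with $\|\sum_{j\in J}(c^J_j-\frac12)u_j\|_\infty\leq K^2$.

Define a random vector $X\in\{0,1\}^n$ as follows. Outside $U$ it is equal to $y'$. Independently on each block $J$, it is equal to $c^J$ with probability $\frac34$, and it is all zero or all one with probability $\frac18$ each. The probability that $AX\equiv b\pmod N$ is the average over $\theta\in\Theta$ of $\phi(\theta)=\E\,e(\theta\cdot A(X-x))$, and
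\begin{align*}
 \phi(\theta)={}&e\Bigl(\sum_{j\in W}\fr{a_j\cdot\theta}(y'_j-x_j)\Bigr)\\
 &\times\prod_J\Bigl[\tfrac34\,e\Bigl(\sum_{j\in J}\fr{a_j\cdot\theta}(c^J_j-\tfrac12)\Bigr)+\tfrac14\cos\Bigl(\pi\sum_{j\in J}\fr{a_j\cdot\theta}\Bigr)\Bigr].
\end{align*}
If $\theta$ is wide, then~\eqref{eq:energy} and the inequality $|\cos\pi\alpha|\leq1-4\|\alpha\|^2$ give $|\phi(\theta)|\leq e^{-K^2}$.

Otherwise $\theta=\sum_i\sigma_i\theta_i$ with $\sigma_i\in\{0,\pm1\}$. As $k\eta_0<\frac12$, we have $\fr{a_j\cdot\theta}=\sum_i\sigma_i\fr{a_j\cdot\theta_i}$ for all $j\in W$. The point $\bar q$ is the average of $M$ points of $Q$. So, by Lemma~\ref{lem:leaf}(2), the number $\sum_{j\in W}\fr{a_j\cdot\theta}(\bar q_j-x_j)$ is within $8K^{-2}$ of an integer. By~\eqref{eq:yprime}, replacing $\bar q$ by $y'$ changes this number by at most $2kK^{12}\eta_0\leq2K^{-11}$. Each of the at most $K^{10}$ square brackets has real part at least $\frac14$ and imaginary part $O(kK^2\eta_0)=O(K^{-21})$. Altogether the argument of $\phi(\theta)$ is $O(K^{-2})$, and so $\Real\phi(\theta)\geq0$.

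Since $\phi(0)=1$ and $N^d<2^{K^2}$, the sum of all $\Real\phi(\theta)$ is at least $1-N^de^{-K^2}>0$. Thus some value of $X$ satisfies $AX\equiv b\pmod N$. By $A\bar q=b$, \eqref{eq:yprime} and Lemma~\ref{lem:leaf}(1),
\[
 \|AX-b\|_\infty\leq\Delta\bigl(|U|+2K^{12}+8K^{21}/\eta_L\bigr)<N .
\]
Hence this $X$ is a solution, and the claim follows.

\medskip\noindent\emph{Step 5: counting.}
When Steps 2 and 4 are viewed as one experiment, $y$ has the distribution $\mu_{\bar q_W}$, where $\bar q_W$ is the restriction of $\bar q$ to $W$. Let $Y$ be the set of all $y$ that occur in an outcome satisfying~\eqref{eq:eventA}, \eqref{eq:eventB} and~\eqref{eq:eventC}. Then $\mu_{\bar q_W}(Y)\geq\frac12e^{-2K^4}$. For $y\in Y$ we have
\[
 \mu_{\bar q_W}(y)\leq(1-1/n)^{-n}\mu_{\tilde q_W}(y)\leq4\exp\Bigl(-H(\bar q_W)+\sum_{j\in W}\ell_j(y_j-\bar q_j)\Bigr),
\]
because relative entropy is nonnegative. By~\eqref{eq:yprime} the last sum is at most $K(2K^{12}+|U|)$. Therefore $\ln|Y|\geq H(\bar q_W)-O(K^{13}/\eta_L)$.

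Each $y\in Y$ differs from the restriction of some solution in at most $2K^{12}/\eta_L$ places. So $|Y|\leq Z\,(n+1)^{2K^{12}/\eta_L}$, and $H(\bar q_W)\leq\ln Z+O(K^{13}/\eta_L)$. Finally, $h(\alpha)=h(1-\alpha)\leq\alpha\ln n+2/n$. By Lemma~\ref{lem:leaf}(1), the coordinates outside $W$ contribute at most $8K^{22}/\eta_L+2$ to $H(\bar q)$. These error terms add up to less than $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Each leaf with $Q\neq\emptyset$ gives one pair $(C,p)$. The set $C$ consists of the $0/1$-vectors that satisfy the conditions of the leaf. After multiplication by $N$, these are congruences modulo $NM$. We choose integers $\lambda_j$ with $|\lambda_j|\leq2n^2\ln n$ such that the numbers $p_j=1/(1+e^{-\lambda_j/n^2})$ satisfy $|p_j-p^0_j|=O(n^{-2})$. This gives~(1) and~(2).

Assume that $z\leq Z\leq2z$, and call a solution \emph{bad} if it does not have the property in~(3). Put two solutions into the same \emph{class} if they belong to the same leaf and all linear forms in the conditions of this leaf take equal values on them. A form takes at most $Nn+1$ values on $\{0,1\}^n$, and along a path of the tree each form is determined by the values of the earlier ones. So there are at most $(Nn+1)^r\leq e^{K^4}$ classes. We show that each class has fewer than $e^\gamma$ bad solutions. Their total number is then at most $ze^{-K^4}\leq\eps Z/2$.

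Suppose that the set $G$ of bad solutions in some class has at least $e^\gamma$ elements. Its barycenter $g$ satisfies the conditions of the leaf, and so $g\in Q$ by~\eqref{eq:subadd}. Every point of $Q$ has entropy at least $\gamma-1$. By concavity and Lemma~\ref{lem:round},
\[
 \frac2M\,H\Bigl(\frac{p^0+g}2\Bigr)+\Bigl(1-\frac2M\Bigr)(\gamma-1)\leq H(\bar q)\leq\ln Z+N\leq\gamma+2K^4+2+N .
\]
Thus $H(\frac{p^0+g}2)\leq\gamma+MN$. It follows that
\[
 H(g)\leq\gamma+2MN+1\qquad\text{and}\qquad H\Bigl(\frac{p^0+g}2\Bigr)-\frac{H(p^0)+H(g)}2\leq MN+1 .
\]
Replacing $p^0$ by $p$ changes each of these entropies by $O(1)$. Lemma~\ref{lem:KL}, with $\delta=1/(n^2+1)$, now gives $D(g,p)=O(KMN)$. Hence the average of $-\ln\mu_p(x)$ over $x\in G$ is
\[
 H(g)+D(g,p)\leq\gamma+O(KMN)<\ln z+N^2 .
\]
So some element of $G$ is not bad, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:additive}}

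\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Let $v_j=p_j(1-p_j)$ and $\Sigma=d\Delta^2I+\sum_jv_ja_ja_j^{\top}$. If $x$ has distribution $\mu_p$, then each coordinate of $\Sigma^{-1/2}A(x-p)$ has variance at most $1$ and is a sum of independent centered terms bounded by $1$. Put $\rho=d(R+d+5)$. By Bernstein's inequality,
\[
 \Pr\bigl[\|\Sigma^{-1/2}A(x-p)\|_2>\rho\bigr]\leq e^{-R}/3 .
\]
If $\|\Sigma^{-1/2}(b-Ap)\|_2>\rho$, we may therefore return $0$.

Otherwise let $s=2\rho+2d$, and let $B$ be an integer matrix whose entries are within $1$ of those of $s\Sigma^{1/2}$. The singular values of $\Sigma^{-1/2}B$ lie between $s-d>2\rho$ and $2s$. So every $b'\neq b$ in $b+B\Z^d$ has $\|\Sigma^{-1/2}(b'-Ap)\|_2>\rho$. With an error of at most $e^{-R}/3$ we can replace the equation $Ax=b$ by $Ax\in b+B\Z^d$. The resulting sum is the average of
\[
 f(\theta)=e(-b\cdot\theta)\prod_j\bigl(1-p_j+p_j\,e(a_j\cdot\theta+\tau_j)\bigr)
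\]
over the $|\det B|$ points $\theta\in[0,1)^d$ with $B^{\top}\theta\in\Z^d$. It suffices to list a set of these points that includes all those with $|f(\theta)|\geq e^{-R}/3$, and to evaluate $f$ on this set with error $e^{-R}/3$. Note that
\begin{equation}\label{eq:decay}
 |f(\theta)|\leq\exp\Bigl(-8\sum_jv_j\|a_j\cdot\theta+\tau_j\|^2\Bigr).
\end{equation}

Divide $[0,1)^d$ into $(4d\Delta)^d$ equal half-open cubes. Consider one of them, with center $c$, and let $n_j$ be an integer nearest to $a_j\cdot c+\tau_j$. On this cube $|a_j\cdot\theta+\tau_j-n_j|$ is at most $\frac58$, and hence at most $2\|a_j\cdot\theta+\tau_j\|$. By~\eqref{eq:decay}, the points that we need from this cube satisfy
\[
 d\Delta^2\|\theta-c\|_2^2+\sum_jv_j(a_j\cdot\theta+\tau_j-n_j)^2\leq2R .
\]
The left-hand side is a nonnegative quadratic function with quadratic part $\theta^{\top}\Sigma\theta$. If $\theta^*$ is its minimizer, we get $\|\Sigma^{1/2}(\theta-\theta^*)\|_2\leq\sqrt{2R}$. Thus the integer vector $B^{\top}\theta$ is within distance $2s\sqrt{2R}$ of $B^{\top}\theta^*$. We enumerate these $(2dR)^{O(d)}$ vectors and keep the points $\theta$ that lie in the cube.
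\end{proof}

\section{Complexity of exact counting}

The dynamic program from the introduction cannot be improved by a power of $d$ in the exponent, unless there is a similar improvement over exhaustive search for circuits.

\begin{theorem}\label{thm:exact}
Let $0<\eps\leq1$. Suppose that the hypergraphs on $d$ vertices with a given degree sequence can be counted exactly in time $2^{O(d^{2-\eps})}$. Then the satisfying assignments of a Boolean circuit with $s$ inputs and gates, of fan-in two, can be counted in time $2^{O(s^{1-\eps/5})}$.
\end{theorem}

We first encode the circuit by one vector equation with exponentially large multipliers. A multiplier $\lambda$ corresponds to $\lambda$ hyperedges of the same type. Degrees do not force these hyperedges to have the same type, but the exact count detects this through its divisibility by a large prime.

For $E\in\Z^{\ell'\times\ell}$ and $f\in\Z^{\ell'}$ let $S(f)=\{v\in\{0,1\}^\ell:Ev+f\in\{0,1\}^{\ell'}\}$. We write $\one$ for the all-ones vector.

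\begin{lemma}\label{lem:encode}
Given a circuit of size $s$ and a power of two $t$ with $4\leq t\leq\sqrt s$, one can compute in polynomial time a matrix $E$, vectors $f_1,\dots,f_q$, and positive integers $c,\lambda_1,\dots,\lambda_q\leq2^{O(q)}$, with $q=O(t\log t)$ and $\ell,\ell'=O((s/t)\log s)$, such that the number of satisfying assignments equals the number of solutions of
\begin{equation}\label{eq:pure}
 \sum_{\alpha=1}^q\lambda_\alpha v_\alpha=c\one,\qquad v_\alpha\in S(f_\alpha).
\end{equation}
The rows of $E$ include all unit vectors and their negatives.
\end{lemma}

\begin{proof}
We transform the problem three times without changing the number of solutions.

\medskip\noindent\emph{Few variables over a large alphabet.}
After inserting copy gates, we may assume that every input has an outgoing wire and that all fan-outs are at most two. We then have to count the assignments of bits to the wires that satisfy one condition at each gate and input. Distribute the gates and inputs evenly into $t$ groups. Color the wires greedily with $m=O(s/t)$ colors, so that wires touching the same group have different colors. Give group $i$ a string $z_i\in\{0,1\}^m$. Its position $j$ holds the value of the wire of color $j$ at this group, and it is zero if there is no such wire. Each $z_i$ has to satisfy a condition that can be checked by a circuit of size $O(m)$. In addition $z_i(j)=z_{\pi_j(i)}(j)$ must hold, where the permutation $\pi_j$ exchanges the groups at the two ends of every wire of color $j$.

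A Bene\v{s} network~\cite{Benes} has $t$ inputs, $t$ outputs and $O(t\log t)$ switches. Each switch passes on its two inputs, either swapped or not, and settings that realize any given permutation can be found in polynomial time. We put a variable with values in $\{0,1\}^m$ on each link of this network, using $z_i$ for both the $i$-th input and the $i$-th output. At each switch we require that position $j$ is passed on according to the setting for $\pi_j$.

We obtain $O(t\log t)$ variables and constraints. Each constraint involves at most four variables and can be checked by a circuit of size $O(m)$. Each variable shares a constraint with at most six others. So we can give the variables seven \emph{labels} such that the variables of any constraint have different labels. By adding variables that are forced to be zero, we arrange that every constraint has exactly one variable with each label.

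\medskip\noindent\emph{A common matrix.}
By Valiant's theorem~\cite{Valiant}, there is an efficiently constructible circuit of size $O(m\log m)$, with seven blocks of $m$ data inputs and with further program inputs, that checks any of our constraints when its program inputs are set suitably. We may assume that it consists of NAND gates and has bounded fan-out.

We describe its computations by conditions stating that a signed sum of distinct bits takes one of two consecutive values. An equality $u=u'$ is expressed by $u-u'\in\{0,1\}$ and $u'-u\in\{0,1\}$. A NAND gate with inputs $u,v$ and output $w$ is expressed, with new bits $v'=v$ and $w'=w$, by $u+v'+w+w'\in\{2,3\}$. Let $\ell$ be the total number of bits. Let the rows of $E$ be these signed sums, together with $u$ and $-u$ for every bit $u$. The last two rows allow us to fix $u$ or to leave it free, by the choice of $f$. For every constraint $a$ there is thus a vector $f_a$ such that $S(f_a)$ is the set of accepting computations for $a$.

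Every row and every column of $E$ has a bounded number of nonzero entries. Hence we can partition the bits into $O(1)$ \emph{cells} such that no row meets a cell twice, and each of the seven data blocks is a union of cells. For a cell $B$, the set of all $0/1$-vectors supported on $B$ is of the form $S(f)$. Indeed, once the other bits are fixed to zero, each row takes at most two consecutive values.

We split every variable according to the cells in the data block of its label. We also give each constraint one new variable for every cell outside the data blocks. Now each variable $i$ ranges over the $0/1$-vectors $z_i$ supported on its cell $B_i$, and we write this set as $S(f_i)$. Each constraint $a$ has exactly one variable for every cell, and it requires that $\sum_{i\in a}z_i\in S(f_a)$. The new variables are determined by the old ones.

\medskip\noindent\emph{One equation.}
Let $\alpha$ run over all constraints and all variables. Number the constraints $a=1,2,\dots$, and put
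\[
 \lambda_a=2^a,\qquad\lambda_i=\sum_{a\ni i}2^a,\qquad c=\sum_a2^a .
\]
Then~\eqref{eq:pure} reads $\sum_a2^a\bigl(v_a+\sum_{i\in a}v_i-\one\bigr)=0$. Each bracket has entries in $\{0,\pm1\}$, so this holds if and only if all brackets vanish. Let $z_i$ be the complement of $v_i$ on $B_i$. The brackets vanish exactly if $v_a=\sum_{i\in a}z_i$ for all $a$. So the solutions of~\eqref{eq:pure} correspond bijectively to the solutions of the constraints.
\end{proof}

The following observation restricts the hyperedges to a subspace. It is the argument with supporting hyperplanes from~\cite{Liu,DLMO,BEP}.

\begin{observation}\label{obs:face}
Let $V\subseteq\R^d$ be the kernel of an integer matrix of encoding length $d^{O(1)}$. In time $2^{O(d)}$ one can compute $b^0\in\Z^d$ such that, for every $b\in V\cap\Z^d$, the number of hypergraphs with degree sequence $b^0+b$ equals the number of sets of nonzero $0/1$-vectors in $V$ with sum $b$.
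\end{observation}

\begin{proof}
Let $w$ be a combination of the rows of the matrix with rapidly increasing coefficients, so that a $0/1$-vector is orthogonal to $w$ only if it lies in $V$. Let $b^0$ be the sum of all $0/1$-vectors $v$ with $w\cdot v>0$. Since $w\cdot b=0$, a hypergraph with degree sequence $b^0+b$ contains all these vectors and no vector with $w\cdot v<0$. Its other hyperedges lie in $V$ and have sum $b$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Lemma~\ref{lem:encode} with $t=\Theta(s^{1/2-\eps/8})$, and let $X\leq2^s$ be the number of solutions of~\eqref{eq:pure}. Put $\Lambda=\sum_\alpha\lambda_\alpha$. By the Chinese remainder theorem it suffices to compute $X$ modulo each of the first $s+1$ primes $P>\Lambda$. These primes are at most $2^\kappa$, with $\kappa=O(q+\log s)$.

Fix such a prime. We use the coordinates $\sigma_0,\dots,\sigma_q$, $v\in\R^\ell$, $y\in\R^{\ell'}$ and $\tau,\tau'\in\R^\kappa$. Their number is $d=O((s/t)\log s)$. Let $V$ be the subspace given by
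\[
 \sum_{\alpha=1}^q\sigma_\alpha=\sigma_0,\qquad y=Ev+\sum_{\alpha=1}^q\sigma_\alpha f_\alpha,\qquad\sum_{i=1}^\kappa2^{i-1}(\tau_i+\tau'_i)=(P-1)\sigma_0 .
\]
A $0/1$-vector in $V$ with $\sigma_0=0$ is zero, because $E$ contains the negatives of the unit vectors. A $0/1$-vector in $V$ with $\sigma_0=1$ is given by a \emph{type} $(\alpha,v)$ with $v\in S(f_\alpha)$, and by one of exactly $P$ choices of $(\tau,\tau')$.

Let $Y$ be the number of sets of such vectors whose sum has $\sigma_\alpha=\lambda_\alpha$ for all $\alpha\geq1$ and $v=c\one$. These values determine the coordinates $\sigma_0$ and $y$ of the sum. Its coordinates $\tau,\tau'$ lie in $\{0,\dots,\Lambda\}$. By Observation~\ref{obs:face}, we can compute $Y$ by counting the hypergraphs for at most $(\Lambda+1)^{2\kappa}=2^{O(\kappa^2)}$ degree sequences.

Sorting the sets by the number $x_{\alpha,v}$ of their elements of each type, we get
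\[
 Y=\sum_x\prod_{\alpha,v}\binom{P}{x_{\alpha,v}} .
\]
Here $x$ runs over the nonnegative integer vectors with $\sum_vx_{\alpha,v}=\lambda_\alpha$ for all $\alpha$ and $\sum_{\alpha,v}x_{\alpha,v}\,v=c\one$. Since $x_{\alpha,v}<P$, every nonzero entry of $x$ contributes a factor that is divisible by $P$ exactly once. Each $x$ has at least $q$ nonzero entries, and those with exactly $q$ correspond to the solutions of~\eqref{eq:pure}. Therefore
\[
 \frac{Y}{P^q}\equiv X\prod_{\alpha=1}^q\frac1P\binom{P}{\lambda_\alpha}\pmod P .
\]
The product is invertible modulo $P$, so $Y$ determines $X$ modulo $P$.

The total running time is $2^{O(\kappa^2+d^{2-\eps})}$. Both $\kappa^2$ and $d^{2-\eps}$ are at most $s^{1-\eps/4}(\log s)^{O(1)}$, which proves the theorem.
\end{proof}

We have not tried to minimize the power of $\log d$ in Theorem~\ref{thm:main}. Our method does not reach the running time $2^{O(d)}$, and we leave open whether this is possible for degree sequences.

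\end{document}
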